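# Exact Feller tests for stochastic Volterra equations with regular and rough kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondi and Pulido gave a necessary condition and a different sufficient condition for a stochastic Volterra equation with a $C^1$ kernel to stay inside an interval. We close this gap at every finite endpoint and on every time horizon. For singular kernels $K(t)\asymp t^{\alpha-1}$ we prove an exact integral test at finite endpoints and find the critical power for explosion. In particular, with noise coefficient $x^\gamma$ the solution stays in $(0,\infty)$ if and only if $\frac1{2\alpha}\le\gamma\le\frac1{2(1-\alpha)}$. We deduce pathwise uniqueness for the critical coefficient $x^{1/(2\alpha)}$.

## 1. Introduction

Let $I=(0,R)$ with $R\le\infty$, let $x_0\in I$, and let $b,\sigma$ be measurable. Consider
$$X_t=x_0+\int_0^tK(t-u)\big(b(X_u)\,du+\sigma(X_u)\,dW_u\big).\tag{1}$$
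A *solution* is a continuous adapted $I$-valued process $(X_t)_{t<S}$ satisfying (1) up to its exit time from each compact subinterval of $I$, where $S$ is the supremum of these exit times. Our results hold for every solution. For $T\in(0,\infty]$ put
$$\mathcal Z_T=\{S<T,\ X_t\to0\text{ as }t\uparrow S\}.$$
An affine change of variable reduces any finite endpoint of any interval to this case.

We use two classes of kernels.

* **(Reg)** $0\le K\in C^1([0,\infty))$, $K'$ has locally bounded variation, $K*\mathbf L=1$ for a nonnegative measure $\mathbf L$, and $K'*\mathbf L$ is nonpositive and nondecreasing. These are the assumptions of [BP]. They hold for every nonzero completely monotone $C^1$ kernel.
* **(Rough)** $K$ is completely monotone and $K(t)\asymp t^{\alpha-1}$ on $(0,1]$, with $\frac12<\alpha<1$. Fractional and gamma kernels are examples.

In both cases $K*\mathbf L=1$ with $\mathbf L=K(0+)^{-1}\delta_0+L(t)\,dt$, where $L$ is continuous, nonnegative and nonincreasing, and $L(\infty)=1/\int_0^\infty K$. Under (Reg) this follows by differentiating $K*\mathbf L=1$. Under (Rough), $L$ is completely monotone [GLS, Ch. 5, Thm. 5.4]. Write $\nu=-dL$.

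Under (Reg), for $\beta\in\mathbb R$, define a scale function and a Feller integral by
$$\psi_\beta'(x)=\exp\Big(-\int_{x_0}^x\frac{2(b(y)-L(0)y+\beta)}{K(0)\sigma^2(y)}dy\Big),\qquad V_\beta(x,c)=\int_x^c\!\!\int_y^c\frac{2\psi_\beta'(y)\,dz\,dy}{\psi'_\beta(z)K(0)^2\sigma^2(z)}.$$
The integral $V_\beta$ increases with $\beta$. The set $\mathcal B=\{\beta:V_\beta(0,c)<\infty\}$ does not depend on $c\in I$. Put $\beta_*=\sup\mathcal B\in[-\infty,\infty]$.

### Previous results

For nonconstant regular kernels, Bondi and Pulido [BP] show that non-attainment of $0$ requires $\beta_*\le x_0L(0)$. Their sufficient condition forces $\beta_*\le0$. They leave singular kernels open, including explosion under multiplicative noise.

For $\sigma(x)=\varsigma\sqrt x$, affine $b$ and regular completely monotone $K$, Friesen, Gerhold and Wiedermann [FGW] prove that
$$2\big(b(0)+x_0L(T)\big)\ge K(0)\varsigma^2\tag{2}$$
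is sufficient for $P(\mathcal Z_T)=0$. Bourdon and Jeannin [BJ] obtain related sufficient conditions. Both papers show that the rough square-root process has an atom at zero. Xiong and Zheng [XZ, Cor. 3.6] obtain an atom for the fractional kernel, affine drift and $\sigma=\varsigma x^\gamma$ with $0<\gamma<1/(2\alpha)$.

For the fractional kernel, pathwise uniqueness holds for $1/(2\alpha)<\gamma\le1$ [MS, PS] and fails below this range [XZ, H]. The endpoint is left open in [XZ], and Huber [H, §1.3] conjectures uniqueness there.

### New results

**Theorem 1 (regular kernels).** Assume (Reg). Let $\sigma$ be locally bounded and nowhere zero on $I$, with $(1+|b|)/\sigma^2\in L^1_{\rm loc}(I)$. As in [BP], let $X$ have a limit in $[0,R]$ at $S$ when $S<\infty$. If $L(T)<L(0)$, then
$$P(\mathcal Z_T)=0\iff \beta_*\le x_0L(T).$$
If $L(T)=L(0)$, then $P(\mathcal Z_T)=0$ if and only if $x_0L(0)\notin\mathcal B$.

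In particular, (2) is also necessary. On a bounded interval, applying the theorem at both endpoints decides whether $P(S=\infty)=1$; this covers the Volterra Jacobi process. We require $\sigma\ne0$ everywhere, rather than almost everywhere as in [BP], to exclude constant solutions.

**Theorem 2 (rough kernels).** Assume (Rough). Let $b,\sigma,1/\sigma$ be locally bounded on $I$, and let $b$ have a finite limit $b(0)$ at $0$. Suppose that $\sigma^2\asymp\varphi$ near $0$, where $\varphi$ is nondecreasing and $x^{-1/\alpha}\varphi(x)$ is monotone. Then $P(\mathcal Z_T)=0$ if and only if
$$\int_{0+}\Big(\frac{x}{|\sigma(x)|^{2\alpha}}\Big)^{\frac{\alpha}{2\alpha-1}}\frac{dx}{x}=\infty\qquad\text{and}\qquad b(0)+x_0L(T)\ge0.\tag{3}$$

For example, let $b(0)\ge0$ and $\sigma(x)\asymp x^{1/(2\alpha)}(\log\frac1x)^\lambda$. Then zero is reached with positive probability exactly when $\lambda>(2\alpha-1)/(2\alpha^2)$.

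**Theorem 3 (explosion).** Assume (Rough) and $R=\infty$. Let $|b(x)|\le C(1+x)$, let $\sigma$ be bounded on bounded sets, and let $1/\sigma$ be locally bounded on $I$. Put $\gamma^*=\frac1{2(1-\alpha)}$.

1. If $|\sigma(x)|\le C(1+x)^{\gamma^*}$, then $P(S<\infty,\ \sup_{t<S}X_t=\infty)=0$.
2. If $|\sigma(x)|\ge cx^\gamma$ for large $x$, with $c>0$ and $\gamma>\gamma^*$, then $P(S<T)>0$ for every $T>0$.

**Corollary 4.** Assume (Rough). Let $b$ be Lipschitz on $[0,\infty)$ with $b(0)\ge0$, and let $\sigma(x)=\varsigma x^\gamma$ with $\varsigma,\gamma>0$.

1. For $x_0>0$ and $I=(0,\infty)$, we have $P(S=\infty)=1$ if and only if $\frac1{2\alpha}\le\gamma\le\frac1{2(1-\alpha)}$.
2. For $\gamma=\frac1{2\alpha}$ and every $x_0\ge0$, pathwise uniqueness holds among nonnegative continuous solutions of (1) defined for all $t\ge0$.

Theorem 1 does not treat infinite endpoints, and Theorem 3 is sharp only on the scale of powers.

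## 2. Proof of Theorem 1

By [BP, Lemma 1], on $[0,S)$,
$$dX_t=K(0)\big(b(X_t)-L(0)X_t+D_t\big)dt+K(0)\sigma(X_t)dW_t,\qquad D_t=x_0L(t)+\int_0^tX_{t-u}\,\nu(du).\tag{4}$$
Let $\mathcal G_\beta$ be the generator obtained by replacing $D_t$ with $\beta$. If $f'$ is locally absolutely continuous, the generalized Itô formula shows that $f(X)$ has drift $\mathcal G_\beta f(X)+K(0)(D-\beta)f'(X)$.

**Non-attainment.** Let $\beta\notin\mathcal B$ and $c\in I$. The solution of $\mathcal G_\beta f=f$ with $f(c)=1$, $f'(c)=0$ decreases on $(0,c]$ and satisfies $f\ge1+V_\beta(\cdot,c)$ there [KS, Lemma 5.5.26]. Hence $f(0+)=\infty$.

Start at a rational time and stop when $X\ge c$ or $D<\beta$. Then $e^{-t}f(X_t)$ is a nonnegative local supermartingale, so its paths are bounded. Thus it has probability zero that $\mathcal Z_T$ occurs with $D\ge\beta$ on a left neighbourhood of $S$.

If $L(T)=L(0)$, then $D\equiv x_0L(0)$ before $T$, and we are done. Otherwise, on $\mathcal Z_T$,
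$$D_{S-}=x_0L(S)+\int_0^SX_{S-u}\,\nu(du)>x_0L(T)\ge\beta_*,$$
because either the integral is positive or $L(S)=L(0)>L(T)$. Apply the preceding paragraph to all rational $\beta>\beta_*$.

**An exit estimate.** Let $0\le x<y<R$ with $V=V_\beta(x,y)<\infty$; then $\psi_\beta$ is bounded on $(x,y)$. Suppose that at a stopping time $\rho$ we have $X_\rho\in(x,y)$ and $2\psi_\beta(X_\rho)\le\psi_\beta(x)+\psi_\beta(y)$. Let $\tau$ be the minimum of $\rho+4V$ and the next exit time from $(x,y)$, and suppose $D\le\beta$ on $[\rho,\tau)$.

On this interval, $V_\beta(X_t,y)-(t-\rho)$ is a bounded submartingale and $\psi_\beta(X)$ is a bounded supermartingale. Conditionally on $\mathcal F_\rho$, therefore, $E(\tau-\rho)\le V$ and $P(X_\tau=y)\le\frac12$. So *with conditional probability at least $\frac14$, $X$ reaches $x$ before $y$ and within time $4V$.*

**Attainment.** If $L(T)<L(0)$ and $x_0L(T)<\beta_*$, choose $\beta\in\mathcal B$, $t_0\in(0,T)$ and $c>0$ with $x_0L(t_0)+cL(0)\le\beta$. If $L(T)=L(0)$ and $x_0L(0)\in\mathcal B$, take $\beta=x_0L(0)$ and any $t_0\in(0,T)$, $c>0$.

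Choose $\eta>0$ with $t_0+2\eta<T$. Decrease $c$ so that $c<x_0$, $x_0+c<R$ and $4V_\beta(0,c)\le\eta$. Choose $\varepsilon>0$ with $2\psi_\beta(2\varepsilon)\le\psi_\beta(0)+\psi_\beta(c)$. Until $X$ exceeds $x_0+c$, we have $D\le\beta':=(x_0+c)L(0)$.

*Step 1.* Take $y_{-1}>y_0=x_0>\dots>y_n=\varepsilon$ equally spaced in the scale $\psi_{\beta'}$. For large $n$ we have $y_{-1}\le x_0+c$ and $\sum_{j=0}^{n-1}V_{\beta'}(y_{j+1},y_{j-1})=O(1/n)$. Apply the exit estimate $n$ times. With positive probability, $X$ reaches $\varepsilon$ at a time $\rho\le\eta$ without exceeding $x_0+c$.

*Step 2.* The martingale
$$N=\int_\rho^{\cdot\wedge S}1_{\{\varepsilon<X<2\varepsilon\}}K(0)\psi'_{\beta'}(X)\sigma(X)\,dW$$
has a bounded integrand. The first upcrossing of $[\varepsilon,2\varepsilon]$ after $\rho$ would force $N$ to increase by at least $\Delta=\psi_{\beta'}(2\varepsilon)-\psi_{\beta'}(\varepsilon)$. By Brownian time change, $|N|<\Delta/2$ on $[\rho,\rho+t_0]$ with positive conditional probability. On that event, either $X$ reaches $0$ by time $\rho+t_0$, and we are done, or it stays in $(0,2\varepsilon)$ until then.

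*Step 3.* In the second case, $X_u\le x_01_{\{u\le\rho\}}+c$ until $X$ next leaves $(0,c)$. During this period, for $t\ge\rho+t_0$,
$$D_t\le x_0L(t-\rho)+cL(0)\le\beta.$$
(If $L(T)=L(0)$, simply $D_t=\beta$ before $T$.) The exit estimate on $(0,c)$ gives $P(\mathcal Z_T)>0$. ∎

## 3. Rough kernels: preliminaries

From now on assume (Rough), and put
$$p=1/\alpha\in(1,2),\qquad\theta=\alpha/(2-p).$$
The integral in (3) is $\int_{0+}(x^p/\sigma^2(x))^\theta\,dx/x$. We work on a finite horizon, on which the constants $c,C$ may depend. We write $P_s,E_s$ for conditioning on $\mathcal F_s$.

**Kernel bounds.** The density $\nu=-L'$ is positive and nonincreasing. On bounded intervals,
$$L(t)\asymp t^{-\alpha},\qquad\nu(t)\asymp t^{-1-\alpha},\qquad|K'(t)|\le Ct^{\alpha-2}.$$
Indeed, monotonicity and Chebyshev's integral inequality give $L(t)\int_0^tK\le1\le t^{-1}\int_0^tK\int_0^tL$. The first inequality bounds $L$ above. The second then gives $ct^{1-\alpha}\le C(\varepsilon t)^{1-\alpha}+tL(\varepsilon t)$, which bounds $L$ below when $\varepsilon$ is small. The derivative bounds follow by convexity.

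Let $K_\lambda$ solve $K_\lambda+\lambda K*K_\lambda=K$. Complete monotonicity gives $0\le K_\lambda\le K$ and $\int_0^\infty K_\lambda\le1/\lambda$ [GLS, Ch. 5, Thm. 3.1]. So for $\lambda=w^{-\alpha}$ with $w\le1$,
$$\|K_\lambda\|_2^2\le\int_0^wK^2+K(w)w^\alpha\le Cw^{2\alpha-1}.\tag{5}$$

**Stochastic convolutions.** Fix $\kappa\in(0,\alpha-\frac12)$. For bounded progressive $\xi$, the Burkholder–Davis–Gundy (BDG) inequality and Kolmogorov's criterion (see [ALP, Lemma 2.4]) show that $K*(\xi\,dW)$ is $\kappa$-Hölder, with
$$E\sup_{t\le r}|K*(\xi\,dW)|_t\le C\|\xi\|_\infty r^\kappa.\tag{6}$$
If a continuous local martingale $N$ with $N_0=0$ is $\chi$-Hölder for some $\chi\in(1-\alpha,\frac12)$, with seminorm $[N]_\chi$, integration by parts gives
$$|(K*dN)_t|=\Big|K(t)N_t+\int_0^t|K'(u)|(N_t-N_{t-u})\,du\Big|\le C[N]_{\chi}.\tag{7}$$

In Theorems 2 and 3, $b$ and $\sigma$ are bounded near $0$. So if $S<\infty$ and $\sup_{t<S}X_t<R$, equation (1) extends continuously to time $S$, with $X_S=0$. We set $\sigma(0)=0$.

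**Restarting.** Put $M=\int_0^\cdot\sigma(X)dW$. Stochastic Fubini gives $L*(X-x_0)=\int_0^\cdot b(X)du+M$. Define the drift produced by the past before time $s$:
$$F_s(v)=x_0L(v)+\int_0^s\nu(v-u)X_u\,du,\qquad v>s.$$
It is nonnegative, nonincreasing in $v$ and nondecreasing in $s$. Subtracting the identities at times $s<t$ gives
$$Y^s_t:=\int_s^tL(t-u)X_u\,du=\int_s^t\big(F_s(v)+b(X_v)\big)dv+M_t-M_s.\tag{8}$$
This restarted identity is also used in [XZ]. Convolving with $K$ and differentiating gives
$$X_t=\int_s^tK(t-v)\big[(F_s(v)+b(X_v))\,dv+dM_v\big].\tag{9}$$
By Fubini,
$$\int_s^{s+r}Y^s_t\,dt\le Cr^{1-\alpha}\int_s^{s+r}X_u\,du.\tag{10}$$

**Lemma 5.** Let $b,\sigma,1/\sigma$ be locally bounded on $I$. If $f:[0,s]\to I$ is Lipschitz with $f(0)=x_0$, then $P(S>s,\ \sup_{[0,s]}|X-f|<\varepsilon)>0$ for all $\varepsilon>0$.

*Proof.* This is a Girsanov tube argument; compare [H, Prop. 9.19]. We may assume that the closed $\varepsilon$-tube around $f$ lies in $I$. Stop at time $s$ or on leaving the tube. We have $f=x_0+K*g$ with $g=L*f'$ bounded, so $X-f=K*dN$, where $dN=(b(X)-g)dt+dM$.

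Under an equivalent measure, the stopped process $N$ is a martingale with $d\langle N\rangle\le C\,dt$. Write $N=B_{\langle N\rangle}$ with $B$ a Brownian motion. The $\chi$-Hölder seminorm of $B$ on $[0,Cs]$ is arbitrarily small with positive probability. By (7), on such an event $X$ does not reach the edge of the tube. ∎

## 4. Theorem 2: non-attainment

We prove a statement that also allows $x_0=0$.

**Proposition 6.** Let $x_0\ge0$ and $T<\infty$. Let $X\ge0$ be continuous and solve (1) up to and including a stopping time $\zeta$, with $b(X),\sigma(X)$ bounded there. Suppose $b$ is continuous at $0$ and $m_0:=b(0)+x_0L(T)>0$. Suppose that, for some $a>0$ and a nondecreasing sequence $d_k\ge1$,
$$\sigma^2(x)\le d_k^{2-p}x^p+16^{-k}\quad(0\le x\le a),\qquad\sum_kd_k^{-\alpha}=\infty.\tag{11}$$
Then almost surely $X_t>0$ for all $t\in(0,T\wedge\zeta]$.

Decrease $a$ so that $|b-b(0)|\le m_0/2$ on $[0,a]$. Put $\bar F_s=b(0)+F_s$ and $\tau_s=\inf\{t\ge s:X_t\ge a\text{ or }t\ge\zeta\}$. On $(s,\tau_s\wedge T)$,
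$$\bar F_s\ge m_0,\qquad\tfrac12\bar F_s\le F_s+b(X)\le\tfrac32\bar F_s.$$

**Lemma 7.** Let $[s,s+r]\subset[0,T]$ with $r\le1$, and suppose $\sigma^2(x)\le d^{2-p}x^p+r^2$ on $[0,a]$. On $\{s<\zeta\}$ put
$$z=\int_s^{s+r}\bar F_s\ge m_0r,\qquad w=\min(r,z/d),\qquad\mu=z/(dr).$$

(a) For each $\delta>0$ there are $\eta,r_\delta>0$, independent of $s$ and $d$, such that for $r\le r_\delta$,
$$P_s\Big(\tau_s>s+r,\ \int_s^{s+r}X\le\eta zw^\alpha\Big)\le\delta.$$

(b) There is $c_1>0$ such that, for every $q\ge2$, on $\{\mu\ge1\}$,
$$P_s\big(\tau_s\ge s+r,\ X_{s+r}\le c_1r^\alpha\big)\le C_q(\mu^{p-2}+r)^{q/2}.$$
The constants $c_1,C_q$ do not depend on $s,r,d$.

*Proof.* Condition on $\mathcal F_s$, measure time and $M$ from $s$, and drop the index $s$.

(a) Take $\eta\le1$. Let $\rho=\tau\wedge r\wedge\inf\{t:\int_0^tX>\eta zw^\alpha\}$ and $A=E\langle M\rangle_\rho<\infty$. With $\lambda=w^{-\alpha}$, (9) becomes
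$$X=K_\lambda*(F+b(X)+\lambda X)+K_\lambda*dM.$$
The function in parentheses has $L^1(0,\rho)$ norm at most $3z$. Young's inequality, the Itô isometry and (5) give
$$E\int_0^\rho X^2\le Cw^{2\alpha-1}(z^2+A).$$
Now use $\int X^p\le(\int X)^{2-p}(\int X^2)^{p-1}$ and Jensen's inequality. Since $\alpha(2-p)+(2\alpha-1)(p-1)=2-p$, we get
$$A\le C(\eta z\,d\,w)^{2-p}(z^2+A)^{p-1}+r^3.$$
As $w\le z/d$, this implies $A/z^2\le C\eta^{2-p}(1+A/z^2)+r/m_0^2$. For small $\eta$ and $r$, Doob's inequality therefore gives $P(\sup_{t\le\rho}|M_t|>z/8)\le\delta$.

On the event in (a) we have $\rho=r$. Suppose also that $\sup_{t\le r}|M_t|\le z/8$. Since $\bar F$ is nonincreasing, (8) gives $Y_t\ge z/8$ on $[r/2,r]$. Then (10) gives $rz/16\le C\eta rz$, which is false for small $\eta$.

(b) For $t\le\tau\wedge r$, write (9) as $X_t=G_t+N_t$, where $N_t=\int_0^{t\wedge\tau}K(t-v)dM_v$. Monotonicity and Chebyshev's integral inequality give
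$$0\le G_t\le Czt^{\alpha-1},\qquad G_r\ge K(r)z/2\ge czr^{\alpha-1}\ \text{ on }\{\tau\ge r\}.$$
Let $Q=\sup_{0<t\le r}t^{1-\alpha}\|X_t1_{\{t\le\tau\}}\|_{L^q(P)}/z$, which is finite. By BDG and Minkowski's inequality,
$$\|N_t\|_q^2\le C_q\int_0^tK(t-v)^2\big[d^{2-p}(Qz)^pv^{1-p}+r^2\big]dv\le C_q(zt^{\alpha-1})^2(Q^p\mu^{p-2}+r).$$
Hence $Q\le C_q(1+Q^{p/2})$, and so $Q\le C_q$ because $p<2$. Since $z\ge m_0r$, for small $c_1$ the event in (b) forces $|N_r|\ge\frac c2zr^{\alpha-1}$. Markov's inequality finishes the proof. ∎

*Proof of Proposition 6.* Put $r_k=4^{-k}$. For $t\in(0,T]$ let
$$s_k(t)=r_k(\lfloor t/r_k\rfloor-2),\qquad J_k(t)=[s_k(t),s_k(t)+r_k].$$
Then $2r_k\le t-s_k<3r_k$. The intervals $J_1(t),J_2(t),\dots$ are disjoint and ordered in time. The first $n$ of them are determined by $\lfloor t/r_n\rfloor$.

*Step 1: two almost sure properties.* Apply Lemma 7(a) with $\delta=16^{-4}$. Call $J_k=[s,s+r_k]$ *bad* if it lies in $[0,T]$, $r_k\le r_\delta$, and the event in Lemma 7(a) occurs with $d=d_k$. By successive conditioning, the probability that some $t$ has more than $n/4$ bad intervals among its first $n$ is at most $(T4^n+1)2^n\delta^{n/4}$. This is summable. So almost surely:

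**(A)** For all large $n$ and all $t$, at most $n/4$ of $J_1(t),\dots,J_n(t)$ are bad.

Choose $c_0\in(0,1]$ with $c_0\le\eta\,\nu(3r)r^{1+\alpha}$ for all $r\le1$, and an integer $j_0\ge1/\kappa$. Consider the pairs $s\in r_n\mathbb Z$, $t'\in r_n^{j_0}\mathbb Z$ in $[0,T]$ with $r_n\le t'-s\le3r_n$. Their number grows exponentially in $n$. Lemma 7(b) with large $q$, and Borel–Cantelli, give almost surely:

**(B)** For all large $n$ and all such pairs, if $\tau_s\ge t'$ and $\bar F_s(t')\ge(1+c_0)^{n/6}d_n$, then $X_{t'}>c_1r_n^\alpha$.

*Step 2: growth of the memory drift.* Fix a $\kappa$-Hölder path satisfying (A) and (B). Suppose $X_t=0$ for some $t\in(0,T\wedge\zeta]$. For large $k$ we have $s_k>0$ and $\tau_{s_k}\ge t$. For these $k$, the numbers $m_k=\bar F_{s_k}(t)$ are positive and nondecreasing, and
$$m_{k+1}-m_k\ge\nu(3r_k)\int_{J_k}X,\qquad\int_{J_k}\bar F_{s_k}\ge r_km_k.$$
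Thus, if $k$ is large and $J_k$ is not bad,
$$m_{k+1}\ge m_k\big(1+c_0\min\{1,(m_k/d_k)^\alpha\}\big).\tag{12}$$
By (A), for large $j$, (12) holds for at least $2^j/3$ indices in $[2^j,2^{j+1})$.

Put $\hat d_j=d_{2^{j+2}}$. Cauchy condensation gives $\sum_j2^j\hat d_j^{-\alpha}=\infty$. Suppose that $m_{2^{j+1}}\le\hat d_j$ for all large $j$. Since $(1+x)^{-\alpha}\le1-x/4$ on $[0,1]$, each of the indices just counted satisfies
$$m_k^{-\alpha}-m_{k+1}^{-\alpha}\ge c_0\hat d_j^{-\alpha}/4.$$
The left sides have a finite sum and the right sides do not, a contradiction.

So $m_{2^{j+1}}>\hat d_j$ for infinitely many $j$. For such $j$ and $n=2^{j+2}$, we have $m_k\ge d_k$ throughout $[n/2,n)$. Applying (12) on this block gives
$$m_n\ge(1+c_0)^{n/6}d_n.$$

*Step 3.* For these $n$, let $t'$ be the last point of $r_n^{j_0}\mathbb Z$ not exceeding $t$. Property (B), with $s=s_n$, gives $X_{t'}>c_1r_n^\alpha$. Hölder continuity and $X_t=0$ give $X_{t'}\le C(\omega)r_n$. These are incompatible for large $n$. ∎

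**Sufficiency of (3).** Put $\ell(x)=x^{-p}\varphi(x)$. If $\ell$ is nondecreasing, (11) holds with constant $d_k$.

Otherwise $\ell$ is nonincreasing, and $\sigma^2(x)\le C\ell(\varepsilon)(x\vee\varepsilon)^p$ for $x,\varepsilon\le a$, with $a$ small. Let $d_k\in[1,\infty]$ be the least value satisfying the inequality in (11). This sequence is nondecreasing. Taking $\varepsilon=r_k^3$ shows that $d_k^{2-p}\le\max(1,C\ell(r_k^3))$ whenever $C\ell(r_k^3)\le1/r_k$. Hence, for large $k$,
$$d_k^{-\alpha}\ge c\,\ell(r_k^3)^{-\theta}-Cr_k^\theta.$$
By (3), $\sum d_k^{-\alpha}=\infty$. In particular every $d_k$ is finite.

Since $L$ is strictly decreasing, $b(0)+x_0L(T')>0$ for every $T'<T$. Apply Proposition 6 with horizon $T'$ and $\zeta=S\wedge\inf\{t:X_t\ge R'\}$. Letting $T'\uparrow T$ and $R'\uparrow R$ gives $P(\mathcal Z_T)=0$.

## 5. Theorem 2: attainment

Suppose (3) fails. We may take $T$ finite. Fix $0<t_0<s_0<T$ and a small $a\in I$. Put $B=\sup_{(0,a]}|b|$ and $\tau=S\wedge\inf\{t\ge s_0:X_t\ge a\}$.

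For small $\varepsilon\le a/2$, Lemma 5 gives an event $\Omega_\varepsilon\in\mathcal F_{s_0}$ of positive probability on which $S>s_0$ and $X_u\le x_01_{\{u\le s_0-t_0\}}+\varepsilon$ for $u\le s_0$. On this event,
$$F_{s_0}(v)\le x_0L(t_0)+\varepsilon L(v-s_0).\tag{13}$$
The drift part of (9) is then at most $\varepsilon+Cr^\alpha$ up to time $\tau\wedge(s_0+r)$. By (6), for all small $r$, uniformly in $\varepsilon$,
$$P(\tau\le s_0+r,\ X_\tau=a\mid\Omega_\varepsilon)\le\tfrac14.$$
It therefore suffices to find arbitrarily small $r$ such that, for some $\varepsilon$,
$$P(\tau>s_0+r\mid\Omega_\varepsilon)\le\tfrac12.\tag{14}$$

**Case 1: $b(0)+x_0L(T)<0$.** Choose $t_0$ and $a$ so that $b+x_0L(t_0)\le-c<0$ on $(0,a]$. Since $Y^{s_0}\ge0$, (8) and (13) give
$$c\,E[(\tau-s_0)\wedge r\mid\Omega_\varepsilon]\le\varepsilon\int_0^rL.$$
This proves (14) for small $\varepsilon$.

**Case 2: the integral in (3) converges.** Then $\sigma^2(x)\ge\ell(x)x^p$ on $(0,a]$ for a positive nonincreasing $\ell$ with $\int_{0+}\ell^{-\theta}dx/x<\infty$. In this section put $r_k=8^{-k}$.

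**Lemma 8.** For each $\bar m>0$ there is a summable sequence $(\epsilon_k)$ with the following property. For large $k$ and every bounded stopping time $s\ge s_0$, on $\{s<\tau,\ \int_s^{s+r_k}F_s\le\bar mr_k\}$,
$$P_s\Big(\tau>s+r_k,\ \int_s^{s+r_k}X>\epsilon_kr_k^{1+\alpha}\Big)\le\tfrac14.$$

*Proof.* Condition on $\mathcal F_s$ and measure time from $s$. Put
$$r=r_k,\qquad z=8(\bar m+B)r,\qquad\ell_k=\min\{\ell(2^{-k}),k^{2/\theta}\},\qquad w=z(C_1/\ell_k)^{1/(2-p)},$$
where $C_1$ is fixed below. Note that $\sum\ell_k^{-\theta}<\infty$ and that $w\le1$ for large $k$. Let $\Lambda=2\int_0^wL\asymp w^{1-\alpha}$ and $h=z/\Lambda$. For large $k$,
$$\sigma^2(x)\ge\ell_k\,x\,(x\wedge h)^{p-1},\qquad0<x\le a.\tag{15}$$
This is immediate for $x\le2^{-k}$. For $x>2^{-k}$, use $\sigma^2(x)\ge\ell(a)x2^{-k(p-1)}$. This suffices because $\ell_k$ grows at most polynomially, $h$ is at most $8^{-\alpha k}$ times a polynomial in $k$, and $8^\alpha>2$.

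Let $\rho=\tau\wedge r\wedge\inf\{t:Y_t\ge z\}$ and $A=E\int_0^\rho X$. By (8), $EY_\rho\le z/8$, so $P(Y_\rho=z)\le\frac18$. Define
$$U_t=\int_0^t\big(L(t-u)-L(w)\big)_+X_u\,du.$$
On $[0,\rho]$ we have $0\le U\le Y\le z$. The difference $Y_t-U_t=\int_0^tL((t-u)\vee w)X_u\,du$ is differentiable, with derivative at most $L(w)X_t$. So $dU=g\,dt+dM$ with $g\ge-B-L(w)X$.

Let $\Phi(u)=\int_0^u(y/z)^{2-p}dy$. On $[0,z]$ we have $\Phi\le z$ and $0\le\Phi'\le1$. Apply Itô's formula to $\Phi(U+\delta)$ and let $\delta\downarrow0$. This gives
$$E\int_0^\rho U^{1-p}\sigma^2(X)\,dt\le Cz^{2-p}(z+w^{-\alpha}A).\tag{16}$$

By Fubini, $\int_0^\rho U/\Lambda\le\frac12\int_0^\rho X$. Thus at least half of $\int_0^\rho X$ comes from times when $X\ge U/\Lambda$. At those times, since $U/\Lambda\le h$, (15) gives $X\le\ell_k^{-1}\Lambda^{p-1}U^{1-p}\sigma^2(X)$. Using (16) and $(1-\alpha)(p-1)=\alpha+p-2$, we obtain
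$$A\le C\ell_k^{-1}(z/w)^{2-p}(zw^\alpha+A)=\frac C{C_1}(zw^\alpha+A),$$
with $C$ independent of $C_1$ and $k$. Take $C_1=2C$. Then $A\le zw^\alpha\le C'\ell_k^{-\theta}r^{1+\alpha}$.

On $\{\tau>r\}$, either $Y_\rho=z$ or $\rho=r$. Markov's inequality proves the lemma with $\epsilon_k=8C'\ell_k^{-\theta}$. ∎

We now iterate over scales. Put $m_*=x_0L(t_0)+1$ and $\bar m=m_*+2$. Choose $C_2$ with $\nu(r/16)r^{1+\alpha}\le C_2$ for $r\le1$. For a large $k_0$, set $m_{k_0}=m_*$ and $m_{k+1}=m_k+C_2\epsilon_k$, so that $m_k\le m_*+1$ for all $k\ge k_0$. Call a time $s<\tau$ *$k$-good* if
$$F_s(s+r_k/2)\le m_k\qquad\text{and}\qquad\int_s^{s+r_k}F_s\le(m_k+1)r_k.$$

Suppose $s$ is $k$-good, $\tau>s+r_k$, and $\int_s^{s+r_k}X\le\epsilon_kr_k^{1+\alpha}$. For $s'\in[s+r_k/2,s+r_k]$ and $v>s'$,
$$F_{s'}(v)\le m_k+\int_s^{s'}\nu(v-u)X_u\,du.$$
The last term is at most $C_2\epsilon_k$ at $v=s'+r_{k+1}/2$, and its integral over $v>s'$ is at most $Y^s_{s'}$. So $s'$ is $(k+1)$-good whenever $Y^s_{s'}\le r_{k+1}$.

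By (10), $\int_s^{s+r_k}Y^s\le C\epsilon_kr_k^2\le r_{k+1}^2$ if $k_0$ is large. Hence each of the intervals
$$[s+4r_{k+1},s+5r_{k+1}],\qquad[s+6r_{k+1},s+7r_{k+1}]$$
contains a time at which $Y^s\le r_{k+1}$. Let $s_1,s_2$ be the first such times. On paths where there is none before $\tau$, use the right endpoints. These are stopping times, with $s_1+r_{k+1}\le s_2$ and $s_2+r_{k+1}\le s+r_k$.

Fix $y>0$ and let $\tau^y=\tau\wedge\inf\{t\ge0:X_t\le y\}$. Let $\pi_k$ be the least constant such that
$$P_s(s\text{ is $k$-good},\ \tau^y>s+r_k)\le\pi_k\quad\text{a.s.}$$
for all stopping times $s\in[s_0,T-r_k]$. Outside the exceptional event of Lemma 8, this event implies the corresponding events of level $k+1$ at both $s_1$ and $s_2$. The first of these is $\mathcal F_{s_2}$-measurable. Conditioning at $s_2$ and then at $s_1$ gives
$$\pi_k\le\tfrac14+\pi_{k+1}^2.$$

If $s<\tau^y$, then $F_s(s+r_k/2)\ge yL(r_k/2)$, which tends to infinity with $k$. So $\pi_k=0$ for large $k$, and backward induction gives $\pi_{k_0}\le\frac12$.

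By (13), $s_0$ is $k_0$-good on $\Omega_\varepsilon$ once $\varepsilon$ is small. Letting $y\downarrow0$ proves (14) with $r=r_{k_0}$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

**Part 1.** We first use positivity to bound a quadratic variation, as is done for the stochastic heat equation in [Mu, Sa].

Fix $T<\infty$. Let $\zeta_n=S\wedge T\wedge\inf\{t:X_t\ge n\}$ and $f(t)=E[X_t1_{\{t<\zeta_n\}}]$. Stop (8), with $s=0$, at $\zeta_n$. Since $L$ is nonincreasing,
$$(L*f)(t)\le EY^0_{t\wedge\zeta_n}\le C+C(1*f)(t).$$
Convolving with $K$ gives $1*f\le C+CK*(1*f)$. By Gronwall's lemma, $\int_0^Tf\le C$ uniformly in $n$. So $\int_0^{S\wedge T}X<\infty$ almost surely. By (8), $M$ is then pathwise bounded below on $[0,S\wedge T)$. Hence $\langle M\rangle_{S\wedge T}<\infty$ almost surely.

Fix $q>1/(1-\alpha)$, a rational time $s$, an integer $N$, and $\varepsilon\in(0,1)$. Put
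$$\rho_n=\zeta_n\wedge(s+\varepsilon)\wedge\inf\{t\ge s:\langle M\rangle_t-\langle M\rangle_s\ge\varepsilon\},\qquad Z_t=(1+X_t)1_{\{s<\zeta_N,\ s<t<\rho_n\}}.$$
On $\{s<\zeta_N\}$ we have $F_s(v)\le NL(v-s)$, so $F_s$ contributes at most $N$ to (9). The growth assumption gives $\sigma^2(X)\le C\Xi(1+X)^2$, where $\Xi=|\sigma(X)|^{2(2\alpha-1)}$. With norms taken over the time interval $(s,s+\varepsilon)$, (9) and BDG give
$$E\|Z\|_q^q\le C_N+C\varepsilon^{\alpha q}E\|Z\|_q^q+CE\|K^2*(\Xi Z^2)\|_{q/2}^{q/2}.$$

Define $\tilde q$ by $1/\tilde q=2/q+2\alpha-1<1$. By the Hardy–Littlewood–Sobolev inequality, convolution with $t^{2\alpha-2}$ maps $L^{\tilde q}$ boundedly into $L^{q/2}$. With Hölder's inequality and the definition of $\rho_n$, this gives
$$\|K^2*(\Xi Z^2)\|_{q/2}\le C\|\Xi Z^2\|_{\tilde q}\le C\varepsilon^{2\alpha-1}\|Z\|_q^2.$$
For $\varepsilon$ small, independently of $s,N,n$, we obtain $E\|Z\|_q^q\le2C_N$.

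Let $n\to\infty$. On $\{S<T\}$ we can choose $s$ close to $S$, and then $N$, so that $s<\zeta_N$ and $\rho_n\uparrow S$. Hence $\int_0^SX^q<\infty$ for every $q$, almost surely on this event. It follows that $K*b(X)$ is bounded and that $\langle M\rangle$ is Hölder of every order below $1$ on $[0,S)$. By time change, $M$ is Hölder of every order below $\frac12$. By (7), $X$ is bounded on $[0,S)$.

**Part 2.** Suppose the claim is false. After decreasing $T$, we have $S>T$ almost surely. Put $q=2\gamma$, so that $q>1/(1-\alpha)>2$ and $L\in L^{q/(q-1)}(0,T)$. Also $x^q\le C(1+\sigma^2(x))$. Applying Hölder's inequality to $M=L*(X-x_0)-\int_0^\cdot b(X)du$ gives
$$|M_t|\le C\big(1+\langle M\rangle_t^{1/q}\big),\qquad t\le T.$$
For localizing times $\rho\le T$, therefore, $E\langle M\rangle_\rho\le C(1+(E\langle M\rangle_\rho)^{2/q})$. Since $q>2$, both $E\langle M\rangle_T$ and $E\int_0^TX^q$ are finite.

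Let $s=T/2$ and $N>0$. We have $F_s\ge\nu(T)\int_0^sX$ on $(s,T]$. So Lemma 5 gives an event $\Omega_N\in\mathcal F_s$ of positive probability on which $X$ is uniformly bounded on $[0,s]$ and
$$\int_s^tK(t-v)F_s(v)\,dv\ge N\qquad\text{for }t\in[3T/4,T].$$
Put $u(t)=E[X_t^2\mid\Omega_N]$. Then $\int_0^Tu^\gamma<\infty$.

In (9), move the $b$ term to the left, square, and take expectations given $\Omega_N$. For almost every $t\in[3T/4,T]$, the Itô isometry applies, and with Jensen's inequality it gives
$$2u(t)+C\int_s^tK(t-v)^2(1+u(v))\,dv\ge N^2+\int_s^tK(t-v)^2\big(cu(v)^\gamma-C\big)dv.$$
Since $\gamma>1$, the linear term can be absorbed:
$$2u(t)\ge y(t):=N^2-C+c\int_{3T/4}^tu^\gamma,$$
with $c,C$ independent of $N$. For large $N$, the finite function $y$ satisfies $y'\ge c(y/2)^\gamma$ and $y(3T/4)=N^2-C$. This forces blow-up before $T$, a contradiction. ∎

## 7. Proof of Corollary 4

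Part 1 follows from Theorems 2 and 3, because a bounded path with $S<\infty$ tends to $0$ at $S$.

For part 2, linear growth gives locally bounded second moments [ALP, Lemma 3.1]. If $x_0>0$, solutions stay in $(0,\infty)$, where the coefficients are locally Lipschitz, and uniqueness follows by localization. If $x_0=b(0)=0$, then $EX\le CK*EX$, so $X\equiv0$.

Let $x_0=0<b(0)$, and let $X,X'$ be two solutions driven by the same $W$. By Proposition 6 and localization, both are strictly positive at all positive times. Fix $0<s<T<\infty$ and put $\rho_n=\inf\{t\ge s:X_t\wedge X'_t\le1/n\}$, so that $\rho_n\uparrow\infty$. By (9), $X-X'$ solves, on $(s,\rho_n]$, the linear equation
$$Z_t=\int_s^tK(t-v)\big[(f(v)+\beta_vZ_v)dv+\xi_vZ_v\,dW_v\big],\qquad f(v)=\int_0^s\nu(v-u)(X_u-X'_u)\,du.\tag{17}$$
Here $|\beta|\le\operatorname{Lip}(b)$ and $|\xi|\le C_n$, and we set both to zero after $\rho_n$. Also $\|f\|_{L^1(s,T)}\le\int_0^sL(s-u)|X_u-X_u'|\,du$, which is square integrable.

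The right side of (17) is a contraction on progressive processes in $L^2([s,T]\times\Omega)$ with a suitable exponential weight in time. Its fixed point $Z$ equals $X-X'$ before $\rho_n$ and depends continuously on $K\in L^2(0,T)$. We claim that
$$\int_s^TE|Z_t|\,dt\le C\int_s^TE|f(v)|\,dv,\tag{18}$$
with $C$ independent of $n$ and $s$.

By continuity, it suffices to prove this uniformly for the kernels $K^h=K(h+\cdot)\le K$, $h>0$. These satisfy (Reg); denote the corresponding objects by $\mathbf L^h,L^h,\nu^h$. Measure time from $s$. As in (4),
$$K(h)^{-1}dZ=\big(f+\beta Z-L^h(0)Z+\nu^h*Z\big)dt+\xi Z\,dW,\qquad Z_0=0.$$
The local time of $Z$ at zero vanishes, because $\int1_{\{Z\ne0\}}Z^{-2}d\langle Z\rangle<\infty$. Tanaka's formula and $\nu^h\ge0$ show that $g=E|Z|$ satisfies
$$(\mathbf L^h*g)'=K(h)^{-1}g'+L^h(0)g-\nu^h*g\le E|f|+\operatorname{Lip}(b)\,g.$$
Convolving with $K^h$ gives $g\le K*(E|f|+\operatorname{Lip}(b)g)$. Gronwall's lemma gives (18).

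Letting $n\to\infty$ in (18),
$$\int_s^TE|X_t-X'_t|\,dt\le C\int_0^sL(s-u)E|X_u-X'_u|\,du\le Cs^{1-\alpha}.$$
Letting $s\downarrow0$ and using path continuity gives $X=X'$. ∎
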